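\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\rect}{\operatorname{rect}}

\title{A short proof of the Littlewood-Richardson rule\\
for $\Lambda$-minuscule Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaput and Perrin showed that jeu de taquin computes the intersection numbers of $\Lambda$-(co)minuscule Schubert classes in Kac-Moody homogeneous spaces, under a finiteness hypothesis. We give a short proof of their theorem and weaken the hypothesis. The main step is to attach an infinite chain to the heap, after which powers of the hyperplane class can be cancelled.
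\end{abstract}

{\def\thefootnote{}\footnotetext{Key words: Schubert calculus, jeu de taquin, heaps, Kac-Moody groups.\\
Mathematics Subject Classification: 14M15, 14N35, 05E10.}}

\section{Introduction}

The Littlewood-Richardson rule, in the form proved by M.-P. Sch\"utzenberger \cite{Sch}, expresses the structure constants of the cohomology of a Grassmannian as numbers of tableaux with a prescribed rectification. The work of D. Worley \cite{Wor} and P. Pragacz \cite{Pra} gives a similar rule for maximal isotropic Grassmannians, and H. Thomas and A. Yong \cite{TY} found a statement valid for all (co)minuscule spaces. P.-E. Chaput and N. Perrin \cite{CP} then extended it to the $\Lambda$-(co)minuscule classes of other homogeneous spaces. Their proof goes through the classification of slant-irreducible heaps one family at a time. It uses foldings in the non simply laced types and a computer calculation in type $E_8$.

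In this paper we replace almost all of this analysis by one cancellation argument, which does not depend on the type. The only heaps it misses belong to $E_n/P_n$, and for $n=6,7,8$ we treat them together, by hand.

To state the result we need some notation. Let $G$ be a symmetrisable Kac-Moody group with Weyl group $W$, let $\Lambda$ be a dominant weight and let $P$ be the corresponding parabolic subgroup. The Schubert classes $\sigma^u$ of $X=G/P$ are indexed by the set $W^P$ of minimal coset representatives, and we write
$$\sigma^u\cup\sigma^v=\sum_{w\in W^P}c_{u,v}^w\,\sigma^w.$$
A $\Lambda$-(co)minuscule element $w$ has a heap $H(w)$, a colored poset whose order ideals are the heaps of the elements $u\le w$ of $W^P$. Let $t_{u,v}^w$ be the number of standard tableaux of shape $H(w)/H(u)$ which rectify to a fixed standard tableau of shape $H(v)$. Let $m_{u,v}^w$ be the ratio of root lengths defined in (\ref{eq-m}) below; it is $1$ when $w$ is $\Lambda$-minuscule. Both $c_{u,v}^w$ and $t_{u,v}^w$ vanish unless $u,v\le w$.

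\begin{conj}[Chaput and Perrin]
\label{conj}
If $w$ is $\Lambda$-(co)minuscule, then $c_{u,v}^w=m_{u,v}^w\,t_{u,v}^w$ for all $u,v\le w$ in $W^P$.
\end{conj}

The main theorem of \cite{CP} is this equality for $w$ slant-finite-dimensional, which means that the slant-irreducible components of $H(w)$ have Dynkin diagrams of finite type. The general statement is still recorded as a conjecture in \cite{BG}; see \cite{BS,IPZ} for $K$-theoretic analogues. Call a node of the Dynkin diagram \emph{repeated} if its reflection occurs at least twice in a reduced expression of $w$. We prove the following.

\begin{theo}
\label{main}
Let $w$ be $\Lambda$-(co)minuscule, and assume that its repeated nodes contain no subdiagram of type $E_9=\widetilde E_8$. Then $c_{u,v}^w=m_{u,v}^w\,t_{u,v}^w$ for all $u,v\le w$ in $W^P$. In particular this holds whenever $w$ is slant-finite-dimensional.
\end{theo}

The last assertion follows from the first. Indeed, by the definition of a slant product, an edge of the diagram which joins two slant-irreducible components has a non repeated end. A connected set of repeated nodes therefore lies in the diagram of a single component.

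As in \cite{CP}, we compare two commutative and associative products on the span of the ideals of a heap, one defined by the cup product and one by jeu de taquin. Both satisfy the Chevalley formula and the recursion of Thomas and Yong. The new idea is the following. If a color occurs only once, we attach an infinite chain above the element $p$ of that color. By recursion, the span of the ideals containing $p$ is then a polynomial ring over the algebra of a smaller heap. Large powers of the hyperplane class lie in this polynomial ring and are monic. The two products agree on these powers, and cancelling them shows that the products agree everywhere (Proposition \ref{prop-chain}).

The preliminary material consists of known ideas, which we reprove. The symmetry of the numbers $t_{u,v}^w$ and the recursion come from \cite{TY}, and associativity comes from \cite{CP}; see also \cite{BKT} for the use of associativity in the classical case. That the equivariant Chevalley formula determines all structure constants is familiar from \cite{KT,Mih}, and this formula was applied to heaps in \cite{NO}. Here it gives the recursion without any geometry, and it shows that the minuscule and cominuscule cases are the same problem.

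Apart from basic facts on Weyl groups and Schubert classes, we use without proof the equivariant Chevalley formula, the Borel presentation, the hard Lefschetz theorem, and R. Proctor's theorem that rectification is well defined. The proof of the last result relies on a classification, but it is already needed to define $t_{u,v}^w$. We use no result of \cite{TY} or \cite{CP}.

In Section \ref{sec-jdt} we define the two products and establish four properties that they share. Section \ref{sec-main} contains the cancellation argument and reduces Theorem \ref{main} to $E_6/P_6$, $E_7/P_7$ and $E_8/P_8$. These spaces are the subject of Section \ref{sec-E}.

\medskip
\noindent{\bf Convention:} Varieties are complex, cohomology has rational coefficients, and $\sigma^u$ has degree $l(u)$. The diagram $E_n$ is numbered as in \cite{Bou}: it is the path $1,3,4,\dots,n$ with the node $2$ joined to $4$. In particular $E_4=A_4$ and $E_5=D_5$.

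\tableofcontents

\section{Jeu de taquin and cup product}
\label{sec-jdt}

\subsection{Heap of a $\Lambda$-(co)minuscule element}

Let $a_{ij}=\scal{\alpha_j,\alpha_i^\vee}$ be the entries of the Cartan matrix and put $\Lambda_i=\scal{\Lambda,\alpha_i^\vee}$. Following D. Peterson, $w$ is \emph{$\Lambda$-minuscule} if it has a reduced expression in which each reflection $s_i$, applied in turn starting from $\Lambda$, subtracts exactly $\alpha_i$. It is \emph{$\Lambda$-cominuscule} if it is minuscule for the transposed Cartan matrix and the same integers $\Lambda_i$.

We write words in the order in which the reflections are applied. A word defines a colored poset. Its elements are the positions $p$ in the word, the color $\bar p$ is the letter at $p$, and the order is generated by the relations $p<q$ for $p$ preceding $q$ with $\bar p$ and $\bar q$ equal or adjacent. The reduced words of a $\Lambda$-(co)minuscule element $w$ differ by commutations \cite[Proposition 2.1]{Ste}, so they all define the same colored poset $H(w)$. The $\Lambda$-minuscule condition reads
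\begin{equation}
\label{eq-min}
\Lambda_i-\sum_{q<p}a_{i\bar q}=1\qquad\text{for every element $p$, where $i=\bar p$.}
\end{equation}
For $u\in W^P$, we have $s_iu\in W^P$ and $s_iu>u$ if and only if $\scal{u\Lambda,\alpha_i^\vee}>0$. So a word satisfying (\ref{eq-min}) is automatically reduced and represents an element of $W^P$.

Denote by $i_1<i_2<\cdots$ the elements of color $i$. For a color $j$ adjacent to $i$, we say that an element of color $j$ has \emph{weight} $-a_{ij}$ with respect to $i$. If $i_{k+1}$ exists, the \emph{$k$-th gap} of $i$ is the set of elements between $i_k$ and $i_{k+1}$ whose color is adjacent to $i$.

\begin{defi}
A \emph{heap} is the colored poset of a word, over some symmetrisable Cartan matrix, such that for each color $i$ which occurs:
\begin{itemize}
\item[(H1)] the elements below $i_1$ with color adjacent to $i$ have total weight at most $1$;
\item[(H2)] each gap of $i$ has total weight $2$.
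\end{itemize}
\end{defi}

Subtracting the equations (\ref{eq-min}) for $i_k$ and $i_{k+1}$, we see that (H1) and (H2) hold if and only if (\ref{eq-min}) holds for some dominant $\Lambda$. Heaps are thus the posets $H(w)$; this is J. Stembridge's description \cite{Ste}. The heap of a $\Lambda$-cominuscule element is taken over the transposed matrix.

If $i$ and $j$ are adjacent colors with $i_1<j_1$, we call $i$ the \emph{parent} of $j$ and $j$ a \emph{child} of $i$. By (H1), $j$ has no other parent, $a_{ji}=-1$, and $i_1$ is the only element of color $i$ below $j_1$. Hence the colors of each connected component of a heap form a rooted tree, and the first element colored by the root is the least element of the component. By (\ref{eq-min}), a color $i$ is a root if and only if $\Lambda_i>0$.

By an \emph{ideal} we mean a finite order ideal, and $\scal p$ denotes the ideal $\{q: q\le p\}$. An ideal of a heap is a heap. It is determined by its number of elements of each color.

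\begin{lemm}
\label{lem-filter}
If $p$ is the last element of its color in a heap $H$, then $F=H\setminus\scal p$ is a heap.
\end{lemm}

\begin{proof}
Condition (H2) is inherited from $H$. Let $j_k$ be the first element of color $j$ in $F$. If $k=1$, then (H1) is inherited too. Otherwise $j_{k-1}<p$, and we choose $q\le p$ covering $j_{k-1}$. Then $q$ lies in the gap between $j_{k-1}$ and $j_k$, and not in $F$. The elements counted in (H1) for $F$ lie in the rest of this gap, which has weight at most $1$.
\end{proof}

For an ideal $\lambda$ of $H(w)$, let $w_\lambda$ be the element of $W^P$ with heap $\lambda$.

\begin{lemm}
\label{lem-bruhat}
The map $\lambda\mapsto w_\lambda$ is an isomorphism from the poset of ideals of $H(w)$ onto $\{u\in W^P: u\le w\}$.
\end{lemm}

\begin{proof}
Transposing the Cartan matrix does not change the poset $W^P$, so we may assume that $w$ is $\Lambda$-minuscule. The map is increasing, and it is injective because $w_\lambda\Lambda=\Lambda-\sum_{p\in\lambda}\alpha_{\bar p}$. We show by induction on $\nu$ that every $u\le w_\nu$ in $W^P$ comes from an ideal of $\nu$.

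Let $p$ be maximal in $\nu$, of color $i$. By the subword property and induction, we may assume that $u=s_iw_\lambda>w_\lambda$ with $\lambda\subset\nu\setminus\{p\}$. Let $q$ be the first element of color $i$ outside $\lambda$. By (\ref{eq-min}),
$$0<\scal{w_\lambda\Lambda,\alpha_i^\vee}=1+\sum_{r<q,\ r\notin\lambda}a_{i\bar r}.$$
No $r$ in the sum has color $i$, so none has a color adjacent to $i$. Thus $\lambda\cup\{q\}$ is an ideal of $\nu$, and it corresponds to $u$.
\end{proof}

\subsection{The jeu de taquin property}

Let $\lambda\subset\nu$ be ideals of a heap. A (standard) \emph{tableau} of shape $\nu/\lambda$ is an increasing bijection from $\nu\setminus\lambda$ to $\{1,\dots,|\nu\setminus\lambda|\}$. To \emph{slide} it, put a hole at a maximal element of $\lambda$. As long as some labelled element covers the hole, move the smallest such label into the hole. After $|\lambda|$ slides the shape is an ideal, and the result is called a \emph{rectification}.

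\begin{theo}[Proctor]
\label{thm-proctor}
A tableau $T$ in a heap has only one rectification, denoted $\rect T$.
\end{theo}

Indeed, up to reversing the order, heaps are $d$-complete posets (\cite{Pro1}, \cite[Section 4]{Ste}), and for those the statement is \cite[Theorem 5.1]{Pro3}. The next lemma is proved with S. Fomin's growth diagrams \cite{Fom}.

\begin{lemm}
\label{lem-sym}
The number $t_{\lambda,\mu}^\nu$ of tableaux of shape $\nu/\lambda$ which rectify to a given tableau $U$ of shape $\mu$ does not depend on $U$, and $t_{\lambda,\mu}^\nu=t_{\mu,\lambda}^\nu$.
\end{lemm}

\begin{proof}
View tableaux as saturated chains of ideals. Given $S$ of shape $\lambda$ and $T$ of shape $\nu/\lambda$, form the rectangular array of ideals $\kappa_{r,s}$ with first column $S$ and last row $T$, by the following rule: $\{\kappa_{r,s+1},\kappa_{r+1,s}\}$ is the set of the one or two ideals strictly between $\kappa_{r,s}$ and $\kappa_{r+1,s+1}$. Row $r$ is a slide of row $r+1$, the hole being at $\kappa_{r+1,s}\setminus\kappa_{r,s}$ once the labels up to $s$ have been treated.

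The rule is symmetric in rows and columns. So if $T'$ is the first row and $S'$ the last column, then $(S,T)\mapsto(T',S')$ is an involution, with $T'=\rect T$ and $S=\rect S'$. For fixed $S$ and $U$, it matches the tableaux of shape $\nu/\lambda$ rectifying to $U$ with those of shape $\nu/\mu$ rectifying to $S$. The first set does not depend on $S$ and the second does not depend on $U$.
\end{proof}

\subsection{Algebra associated with a heap}

For a heap $H$, let $V(H)$ be the $\Q$-vector space with a basis $(x_\lambda)$ indexed by the ideals of $H$, where $x_\lambda$ has degree $|\lambda|$. Let $h$ be the sum of the basis vectors of degree $1$.

\begin{defi}
A family of products on the spaces $V(H)$, one for each heap, is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(P1)] Each product is graded, commutative and associative, with unit $x_\emptyset$. The coefficient of $x_\nu$ in $x_\lambda x_\mu$ vanishes unless $\lambda,\mu\subset\nu$, and is then the same in $V(H)$ as in $V(\nu)$.
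\item[(P2)] (Chevalley formula) $hx_\lambda$ is the sum of the $x_\nu$ with $\nu\supset\lambda$ and $|\nu|=|\lambda|+1$.
\item[(P3)] For a disjoint union, $V(H_1\sqcup H_2)=V(H_1)\otimes V(H_2)$ as algebras.
\item[(P4)] (Recursion) Let $\xi$ be an ideal such that $F=H\setminus\xi$ is a heap, and define $\iota:V(F)\to V(H)$ by $\iota(x_\kappa)=x_{\xi\cup\kappa}$. For $f\in V(H)$, write $fx_\xi=\iota(f')$. Then $f\,\iota(g)=\iota(f'g)$ for all $g\in V(F)$.
\end{itemize}
\end{defi}

\begin{prop}
The products $x_\lambda\odot x_\mu=\sum_\nu t_{\lambda,\mu}^\nu x_\nu$ form an admissible family.
\end{prop}

\begin{proof}
Commutativity is Lemma \ref{lem-sym}. For associativity, fix tableaux $U_1,U_2$ of shapes $\mu_1,\mu_2$. Cut a tableau $T$ into the part $T_1$ carrying the $|\mu_1|$ smallest labels and the remaining part $T_2$, relabelled from $1$. A slide of $T$ induces slides of $T_1$ and $T_2$. So for $Z=\rect T$ we have $\rect T_1=Z_1$ and $\rect T_2=\rect Z_2$. Count the tableaux $T$ of shape $\nu/\lambda$ with $\rect T_1=U_1$ and $\rect T_2=U_2$, first according to the shape of $T_1$ and then according to $Z$. This gives
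$$\sum_\kappa t_{\lambda,\mu_1}^\kappa t_{\kappa,\mu_2}^\nu=\sum_\kappa t_{\mu_1,\mu_2}^\kappa t_{\lambda,\kappa}^\nu,$$
which is associativity. The rest of (P1) and (P2) are immediate. Property (P3) holds because slides in $H_1$ and $H_2$ do not interact. For (P4), rectify a tableau lying in $F$ first within $F$ and then within $H$. For ideals $\lambda,\nu$ of $F$ we obtain
$$t_{\xi\cup\lambda,\mu}^{\xi\cup\nu}(H)=\sum_\kappa t_{\lambda,\kappa}^\nu(F)\;t_{\xi,\mu}^{\xi\cup\kappa}(H),$$
which is (P4) for $f=x_\mu$ and $g=x_\lambda$.
\end{proof}

\subsection{Chevalley formula and recursion for the cup product}

Let $w$ be $\Lambda$-(co)minuscule with heap $H$. For a color $i$ in the tree with root $r$, put $\epsilon_i=\max\{1,(\alpha_r,\alpha_r)/(\alpha_i,\alpha_i)\}$. For $u=w_\lambda$ and $v=w_\mu$, the numbers of Chaput and Perrin are $t_{u,v}^w=t_{\lambda,\mu}^H$ and
\begin{equation}
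\label{eq-m}
m_{u,v}^w=\frac{m(H)}{m(\lambda)\,m(\mu)},\qquad\text{where } m(\lambda)=\prod_{p\in\lambda}\epsilon_{\bar p}.
\end{equation}

\begin{prop}
\label{prop-cup}
There is an admissible family of products, denoted by a dot, with the following property. For every $\Lambda$-(co)minuscule $w$ with heap $H$, and for $u=w_\lambda$ and $v=w_\mu$, the coefficient of $x_H$ in $x_\lambda\cdot x_\mu$ is $c_{u,v}^w/m_{u,v}^w$.
\end{prop}

\begin{proof}
Put $y_i=\epsilon_i\alpha_i$ and $y(\lambda)=\sum_{p\in\lambda}y_{\bar p}$. We first claim that
\begin{equation}
\label{eq-eps}
w_\lambda\Lambda=\Lambda-y(\lambda),\qquad\text{and}\qquad\scal{w_\lambda\Lambda,\alpha_i^\vee}=\epsilon_i\ \text{ if $H\setminus\lambda$ has a minimal element of color $i$.}
\end{equation}
In the minuscule case, root lengths weakly increase from a parent $i$ to a child $j$, since $a_{ji}=-1$. So all $\epsilon_i$ are $1$, and (\ref{eq-eps}) is the definition. In the cominuscule case the lengths weakly decrease, so $\epsilon_i=(\alpha_r,\alpha_r)/(\alpha_i,\alpha_i)$. Hence $\epsilon_ja_{ij}=\epsilon_ia_{ji}$ and $\Lambda_i=\epsilon_i\Lambda_i$ for all colors $i,j$ of $H$. By induction on $\lambda$ and the transpose of (\ref{eq-min}),
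$$\scal{w_\lambda\Lambda,\alpha_i^\vee}=\Lambda_i-\sum_{q\in\lambda}\epsilon_{\bar q}\,a_{i\bar q}=\epsilon_i\Big(\Lambda_i-\sum_{q\in\lambda}a_{\bar qi}\Big)=\epsilon_i.$$
This proves the claim.

Now consider the torus-equivariant cohomology of $X$. Its Schubert structure constants are polynomials in the weights, they vanish unless the upper index dominates both lower indices, and their constant terms are the ordinary structure constants. The equivariant Chevalley formula \cite[Theorem 11.1.7(i) and Section 11.3]{Kum} says that multiplication by $\sum_i\Lambda_i\sigma^{s_i}$ sends $\sigma^u$ to
$$(\Lambda-u\Lambda)\,\sigma^u+\sum_\beta\scal{u\Lambda,\beta^\vee}\,\sigma^{s_\beta u},$$
the sum being over the positive real roots $\beta$ such that $s_\beta u$ covers $u$ in $W^P$. Divide by the ideal spanned by the $\sigma^u$ with $u\not\le w$, extend scalars to the field $K$ of rational functions in the weights, and set $x_\lambda=m(\lambda)\sigma^{w_\lambda}$. By Lemma \ref{lem-bruhat} and (\ref{eq-eps}), we obtain a commutative algebra structure on $K\otimes V(H)$, with unit $x_\emptyset$, for which
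$$L_H:\ x_\lambda\longmapsto y(\lambda)\,x_\lambda+\sum_{\nu\supset\lambda,\ |\nu|=|\lambda|+1}x_\nu$$
is a multiplication operator.

There is only one such structure. Indeed the $y_i$ are linearly independent, so $L_H$ is triangular with distinct eigenvalues, and $K[L_H]$ has the same dimension as the algebra. The multiplication operators are therefore exactly the polynomials in $L_H$, and multiplication by $f$ is the only one of them which sends $x_\emptyset$ to $f$. It follows that the structure constants are functions of the $y_i$ which depend only on the colored poset $H$. In particular they are the same in the minuscule and the cominuscule case. They are polynomials, and setting all $y_i=0$ defines the product on $V(H)$. It has the required coefficients and satisfies (P1) and (P2).

It suffices to check (P3) and (P4) over $K$. Property (P3) follows from uniqueness, since $L_{H_1\sqcup H_2}=L_{H_1}\otimes1+1\otimes L_{H_2}$. For (P4), observe that $L_H\circ\iota=\iota\circ(L_F+y(\xi))$. Multiplication by $f$ is a polynomial in $L_H$, so through $\iota$ it induces a polynomial in $L_F$. The latter is the multiplication by some element, which is $f'$ as we see by evaluating at $1$.
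\end{proof}

\section{Main result and reduction to type $E$}
\label{sec-main}

\subsection{Statement of the main result}

Call a heap $H$ \emph{good} if the products $\cdot$ and $\odot$ agree on $V(H)$. By Proposition \ref{prop-cup}, Theorem \ref{main} follows from the next statement.

\begin{theo}
\label{main-heap}
A heap whose repeated colors contain no subdiagram of type $E_9$ is good.
\end{theo}

We write $fg$ for a product on which $\cdot$ and $\odot$ are known to agree, and we put $\delta(f,g)=f\cdot g-f\odot g$. By (P1) and (P2),
\begin{equation}
\label{eq-h}
\delta(f,1)=0\qquad\text{and}\qquad\delta(f,hg)=h\,\delta(f,g).
\end{equation}
If $F=H\setminus\xi$ is a good heap, then subtracting the two instances of (P4) gives
\begin{equation}
\label{eq-rec}
\delta(f,\iota(g))=\iota(f'g)\quad\text{for all } g\in V(F),\qquad\text{where }\iota(f')=\delta(f,x_\xi).
\end{equation}

\subsection{Heaps with a non repeated color}

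\begin{prop}
\label{prop-chain}
Let $p$ be the only element of its color in a heap $H$. If the heaps $F=H\setminus\scal p$ and $H_0=\{q\in H: q\not\ge p\}$ are good, then $H$ is good.
\end{prop}

\begin{proof}
Attach to the node $\bar p$ an infinite path of new nodes, with simple edges. Let $\widetilde H$ be obtained from $H$ by putting above $p$ a chain $C$ colored by these nodes in order. Since $\bar p$ occurs only once, (H1) holds for the new colors, so every ideal of $\widetilde H$ is a heap. There are finitely many ideals of each size. By (P1), both products are therefore defined on $V(\widetilde H)$, and all the identities above hold there degree by degree. It suffices to show that $\delta=0$ on $V(\widetilde H)$.

Let $\xi=\scal p$, so that $\widetilde H\setminus\xi$ is the disjoint union $F\sqcup C$. By (P2), $V(C)$ is a polynomial ring $\Q[z]$ for both products. By (P3), $F\sqcup C$ is good, with algebra $R=V(F)[z]$. The map $\iota$ identifies $R$ with the span $J$ of the $x_\lambda$ such that $p\in\lambda$.

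Let $N=|H|$. Every ideal with at least $N$ elements contains $p$, so $h^N=\iota(\omega)$ with $\omega\in R$ homogeneous of degree $N-|\xi|$. By (P2), every basis vector of degree $N$ occurs in $h^N$. The leading coefficient of $\omega$ as a polynomial in $z$ is thus a nonzero rational number, and $\omega$ is not a zero divisor.

Fix $f\in V(\widetilde H)$. By (\ref{eq-h}) and (\ref{eq-rec}),
$$0=\delta(f,h^N)=\iota(f'\omega).$$
Hence $f'=0$, and by (\ref{eq-rec}) again $\delta(f,J)=0$. For any $g\in V(\widetilde H)$ we have $h^Ng\in J$, so
$$h^N\delta(f,g)=\delta(f,h^Ng)=0.$$
Now $\delta(f,g)$ lies in $J$, because $H_0$ is good. On $J\simeq R$ the class $h$ acts as multiplication by $z+h_F$, where $h_F$ is the class $h$ of $V(F)$, and this map is injective. Therefore $\delta(f,g)=0$.
\end{proof}

\begin{rema}
If $H$ is a rectangle and $p$ is the last box of its first row, then $F$ and $H_0$ are smaller rectangles. So Proposition \ref{prop-chain} already proves the classical Littlewood-Richardson rule.
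\end{rema}

\subsection{Heaps with all colors repeated}

For $n\ge6$, let $\Sigma_n$ be the following heap, colored by $E_n$. The order increases to the right along rows and downwards along columns.
$$\begin{array}{ccccccccc}
n&\cdots&5&4&3&1\\
&&&2&4&3\\
&&&&5&4&2\\
&&&&6&5&4&3&1\\
&&&&\vdots\\
&&&&n
\end{array}$$
It has $2n+4$ elements, and $\Sigma_n=\scal{1_2}\cup\scal{n_2}$. By an \emph{$E_n$-heap} we mean the heap of a $\varpi_n$-minuscule element in type $E_n$. The next lemma could be extracted from the classifications in \cite{Pro2,Ste}, but it has a direct proof.

\begin{lemm}
\label{lem-repeated}
A nonempty connected heap in which every color is repeated is an $E_n$-heap for some $n\ge6$, and it contains $\Sigma_n$ as an ideal.
\end{lemm}

\begin{proof}
For adjacent colors $i,j$, the elements of these two colors form a chain, whose sequence of colors we call the word of $\{i,j\}$. By (H1) we always have $i_1<j_2$. In particular the first gap of a color contains the first element of each of its children.

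\emph{The tree.} Choose a color $o$ such that $o_2$ is minimal among the elements $i_2$. The first gap of $o$ consists of first elements. So $o$ has either two children of weight $1$ or one child of weight $2$.

For $i\ne o$, let $i'$ be the neighbour of $i$ in the direction of $o$. We claim that $i'_2<i_2$. This is clear if $i'=o$. Otherwise $i'$ has two neighbours, hence a child. By induction on the distance to $o$, the first gap of $i'$ is filled by $i''_2$ and the first element of this child. So it does not contain $i_2$, which proves the claim.

Thus the first gap of each $i\ne o$ contains $i'_2$, and $i$ has at most one child, of weight $1$. The tree therefore consists of $o$, a \emph{trunk} formed by the ancestors of $o$, and two \emph{arms} starting at the children $a,b$ of $o$. Let the arms have $k\le l$ nodes respectively. If $o$ has a single child of weight $2$, we take $a=b$ and $k=l$.

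\emph{The arms.} Let $j$ be the $s$-th node of an arm, counted from its end, and let $i$ be its parent. Then the word of $\{i,j\}$ begins with $(ij)^s\,iij$. Indeed, by induction on $s$, the first $s-1$ gaps of $j$ each contain one element colored by the child of $j$, and the $s$-th gap exists and contains none. By (H2), these gaps contain respectively one and two elements of color $i$. In particular the first $k$ gaps of $o$ each contain $a$ once, and gap $k+1$ exists and does not contain $a$. The same holds for $b$ and $l$.

\emph{The trunk.} Let $i$ be in the trunk, with child $j$. Since $j_2<i_2$, the word of $\{i,j\}$ begins with $ijji$. If the second gap of $i$ exists, it contains $j$ twice when $i$ is the root, and exactly once otherwise. Indeed, if $i$ has a parent $r$, then by induction from the root the word of $\{r,i\}$ begins with $riiri$.

\emph{The gaps of $o$.} The children of $o$ contribute weight at most $1$ to gap $k+1$, so $o$ has a parent $e$. The word of $\{e,o\}$ begins with $eooeo$. Hence the children contribute weight exactly $1$ to the second gap of $o$, which forces $k=1<l$. In particular $a\ne b$ and all edges are simple. Since $o$ is the only neighbour of $a$, the color $a$ occurs only in odd gaps of $o$, at most once in each, and $a_2$ lies in the third gap.

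Gap $l+1$ does not contain $b$, so it contains $e$, and $e_3$ exists. If $e$ were the root, it would occur only in even gaps of $o$, at most once in each, and gap $l+1$ would have weight at most $1$. So $e$ is not the root, and $e_3$ lies in the third gap of $o$. This gap is thus $\{a_2,e_3\}$, and $l=2$.

The diagram is therefore $E_n$ with $n\ge6$, with root $n$ and $(a,b,o,e)=(2,3,4,5)$. We have shown that the words of its edges begin with
$$31331,\quad 4343443,\quad 424424,\quad 5445454,\quad 65565,\quad (j+1)\,j\,j\,(j+1)\ \text{ for } 6\le j<n.$$
These are the words of the edges in $\Sigma_n$, so $\Sigma_n$ is an ideal of the heap.
\end{proof}

\subsection{Proof of the main theorem}

The following proposition is proved in Section \ref{sec-E}.

\begin{prop}
\label{prop-E}
Let $n\in\{6,7,8\}$. If all heaps with fewer than $n$ colors are good, then all $E_n$-heaps are good.
\end{prop}

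\begin{proof}[Proof of Theorem \ref{main-heap}]
We use induction on the number $n$ of colors of $H$, the empty heap being good. The hypothesis on repeated colors passes to all heaps contained in $H$. If $H$ is disconnected, we apply (P3). If some color is not repeated, we apply Proposition \ref{prop-chain}, since $F$ and $H_0$ both lack this color. Otherwise $H$ is an $E_n$-heap by Lemma \ref{lem-repeated}, and $n\le8$ by hypothesis. All heaps with fewer than $n$ colors then satisfy the hypothesis, so they are good, and Proposition \ref{prop-E} applies.
\end{proof}

\section{Type $E$ case}
\label{sec-E}

In this section we fix $n\in\{6,7,8\}$ and assume that all heaps with fewer than $n$ colors are good. By Proposition \ref{prop-chain}, so is every $E_n$-heap with a non repeated color. We shall see that a smallest counterexample can only be $\Sigma_n$, and then exclude it.

\subsection{Classes of small degree}

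\begin{lemm}
\label{lem-small}
Let $H$ be an $E_n$-heap and let $f\in V(H)$ be homogeneous of degree at most $n-2$. Then $\delta(f,g)=0$ for all $g$. Consequently $\delta(g_1,fg_2)=f\,\delta(g_1,g_2)$ for all $g_1,g_2$.
\end{lemm}

\begin{proof}
We may assume that $H$ has $n$ colors. By (P1) and induction on $|H|$, all the $\delta(f,g)$ are multiples of $x_H$. So we only need to consider $g=x_\lambda$ with $|H\setminus\lambda|=\deg f$. Then $\lambda$ contains the last elements of two different colors, and one of them, say $p$, satisfies $\scal p\ne\lambda$. The heap $F=H\setminus\scal p$ of Lemma \ref{lem-filter} has fewer than $n$ colors, so (\ref{eq-rec}) applies. The element $f'$ has top degree in $V(F)$, while $x_\lambda$ is the image under $\iota$ of an element of positive degree. Hence $\delta(f,x_\lambda)=0$. The last assertion follows by associativity.
\end{proof}

We need one explicit product. For $d\ge2$ and $d\ge a\ge b\ge0$ with $b\le3$, let $[a,b]$ be the heap, colored by $E_{d+2}$, of the word
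$$d+2,\,d+1,\dots,3,\quad\text{then the first $a$ letters of }\ 2,4,5,\dots,d+2,\quad\text{then the first $b$ letters of }\ 1,3,4.$$
We also write $[a,b]$ for the corresponding basis vector. Let $\gamma=x_{\scal{2_1}}$, a class of degree $d$.

For $d=n-2$ and $2\le s\le d$, the picture of $\Sigma_n$ shows that its ideals with $d+s$ elements are the $[a,b]$ with $a+b=s$. Hence, for $2\le a+b<d$,
\begin{equation}
\label{eq-pascal}
h\,[a,b]=[a+1,b]+[a,b+1],
\end{equation}
where the last term is omitted if $a=b$.

\begin{lemm}
\label{lem-square}
In $V(\Sigma_n)$ we have
$$\gamma^2=\begin{cases}
[4,0]+[3,1]+[2,2]&\text{if } n=6,\\
2\,[4,1]+2\,[3,2]&\text{if } n=7,\\
[6,0]+2\,[5,1]+4\,[4,2]+2\,[3,3]&\text{if } n=8.
\end{cases}$$
\end{lemm}

\begin{proof}
By Lemma \ref{lem-small} we may use the product $\odot$. Let $d$ vary, and let $M(a,b)$ be the coefficient of $[a,b]$ in $\gamma\odot\gamma$ for $d=a+b$.

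The shape $[d,0]/\scal{2_1}$ is a chain starting at $3_1$, so it carries one tableau. During its rectification the odd labels pass through $3_1$ and the even labels through $2_1$, and the label $d$ stops at one of these two elements. So $M(d,0)$ is $1$ for $d$ even and $0$ for $d$ odd. Also $M(1,1)=0$, since the tableau on $3_1<1_1$ never reaches $2_1$.

If $d\ge3$ and $b\ge1$, removing the least element of $[a,b]$ leaves the heap $[a,b]$ for $d-1$. Denote its classes by $h'$ and $\gamma'$. In (P4) we have $\iota(1)=h$ and $\iota(\gamma')=\gamma$, and $\gamma\odot\iota(1)=\iota(h'\gamma')$ by (P2). Hence $\gamma\odot\gamma=\iota(h'\gamma'\odot\gamma')$, that is,
$$M(a,b)=M(a-1,b)+M(a,b-1),$$
the first term being omitted if $a=b$. The rows $M(d,0),M(d-1,1),\dots$ for $d=2,\dots,6$ are therefore $(1,0)$, $(0,1)$, $(1,1,1)$, $(0,2,2)$ and $(1,2,4,2)$.
\end{proof}

\subsection{Generators of the cohomology}

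Let $B=H^*(E_n/P_n)$. For every $E_n$-heap $H$, the algebra $(V(H),\cdot)$ is a quotient of $B$. The following fact is classical.

\begin{lemm}
\label{lem-gen}
The quotient $\bar B$ of $B$ by the ideal generated by the classes of degrees $1,\dots,n-2$ vanishes in all positive degrees other than $n+2$.
\end{lemm}

\begin{proof}
By the Borel presentation \cite{Bor}, $B$ is a complete intersection. Its generators are $h$ and one class $g_k$ for each degree $k$ of the Weyl group of $E_{n-1}$, and it has one relation in each degree of the Weyl group of $E_n$. These degrees are \cite{Bou}
$$\begin{array}{ll}
E_5:\ 2,4,5,6,8,&\qquad E_7:\ 2,6,8,10,12,14,18,\\
E_6:\ 2,5,6,8,9,12,&\qquad E_8:\ 2,8,12,14,18,20,24,30.
\end{array}$$
So the Poincar\'e polynomial of $B$, multiplied by $1-t$, is for $n=6,7,8$ respectively
$$(1+t^4+t^8)(1-t^9),\qquad(1+t^5)(1+t^9)(1-t^{14}),\qquad(1+t^{10})(1+t^6+t^{12}+t^{18})(1-t^{30}).$$
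By the hard Lefschetz theorem, multiplication by $h$ has maximal rank in each degree. The Poincar\'e polynomial of $B/hB$ thus consists of the positive terms of these polynomials:
$$1+t^4+t^8,\qquad 1+t^5+t^9,\qquad 1+t^6+t^{10}+t^{12}+t^{16}+t^{18}+t^{22}+t^{28}.$$
This proves the lemma for $n=6,7$. For $n=8$ it shows that $g_8$, $g_{14}$ and $g_{10}^2$ vanish in $\bar B$, and it remains to consider $g_{12}$ and $g_{18}$.

In degree $12$, the linear form $[a,b]\mapsto(-1)^b$ vanishes on multiples of $h$ by (\ref{eq-pascal}), and it takes the value $1$ on $\gamma^2$. So $\gamma^2$ spans $B/hB$ in this degree, and $g_{12}=0$ in $\bar B$. Finally, the relation of degree $18$ must involve $g_{18}$. Otherwise, as no other relation has degree divisible by $18$, the finite dimensional algebra $B$ would surject onto a polynomial ring $\Q[g_{18}]$. So $\bar B$ is spanned by $1$ and $g_{10}$.
\end{proof}

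\subsection{Proof for $E_6$, $E_7$ and $E_8$}

\begin{proof}[Proof of Proposition \ref{prop-E}]
Suppose that $H$ is a smallest $E_n$-heap which is not good. All $n$ colors are repeated in $H$, so $H\supset\Sigma_n$ by Lemma \ref{lem-repeated}. By minimality, the symmetric map $\delta$ takes its values in $\Q x_H$, which is killed by all classes of positive degree. By Lemma \ref{lem-small}, $\delta$ thus factors through $\bar B$ in each variable. By Lemma \ref{lem-gen}, there are classes $f,g$ of degree $n+2$ with $\delta(f,g)\ne0$. Hence $|H|=2n+4$ and $H=\Sigma_n$.

We now enlarge $\Sigma_n$ by $n-6$ elements. Put $\nu_0=\Sigma_n$. If $n\ge7$, put $\nu_1=\nu_0\cup\{6_3\}$, the new gap being $\{5_3,7_2\}$. If $n=8$, put $\nu_2=\nu_1\cup\{5_4\}$, the new gap being $\{4_4,6_3\}$. We work in the $E_n$-heap $\widehat\Sigma=\nu_{n-6}$, which has the same ideals as $\Sigma_n$ up to size $2n-4$. An ideal of $\widehat\Sigma$ other than the $\nu_j$ misses $1_2$ or $n_2$, so it is good. Thus $\delta$ takes its values in the span of the $x_{\nu_j}$.

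Keep $f$ as above, and for $g\in V(\widehat\Sigma)$ let $\varphi(g)$ be the sum of the coefficients of $\delta(f,g)$. The linear form $\varphi$ vanishes in degree $n+1$ and is nonzero in degree $n+2$. Since $hx_{\nu_j}=x_{\nu_{j+1}}$ for $j<n-6$, equation (\ref{eq-h}) gives
\begin{equation}
\label{eq-phi}
\varphi(hg)=\varphi(g)\qquad\text{if }\deg g<2n-4.
\end{equation}

If $n=8$ we also have $\varphi([6,0])=0$. To see this, apply (\ref{eq-rec}) to $\xi=[5,0]=\scal{7_2}$. The heap $F=\widehat\Sigma\setminus\xi$ lacks the color $7$, so it is good and $\{8_2\}$ is one of its connected components. By (P3), the class $z=x_{\{8_2\}}$ has square zero. It divides $f'$, because every $\nu_j$ contains $8_2$. Hence $\delta(f,[6,0])=\iota(f'z)=0$.

By (\ref{eq-pascal}) and (\ref{eq-phi}), these conditions determine $\varphi$ up to a scalar in degrees at most $2n-4$. After rescaling $f$, we find in turn
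$$\begin{array}{lll}
\varphi=1,\,-1,\,1&\text{on }\ [4,0],\,[3,1],\,[2,2],&\\[2pt]
\varphi=3,\,-2,\,1&\text{on }\ [5,0],\,[4,1],\,[3,2]&\text{if } n\ge7,\\[2pt]
\varphi=0,\,3,\,-5,\,6&\text{on }\ [6,0],\,[5,1],\,[4,2],\,[3,3]&\text{if } n=8.
\end{array}$$
By Lemma \ref{lem-square}, $\varphi(\gamma^2)$ equals $1$, $-2$ and $-2$ for $n=6$, $7$ and $8$ respectively. But $\gamma$ has degree $n-2$, so Lemma \ref{lem-small} gives $\delta(f,\gamma^2)=\gamma^2\,\delta(f,1)=0$. This is a contradiction.
\end{proof}

\begin{rema}
Theorem \ref{main} covers elements which are not slant-finite-dimensional. For instance, for any $n\ge9$, the word $1,3,4,\dots,n,\ 2,4,5,\dots,n-1,\ 3,1$ gives a slant-irreducible heap with diagram $E_n$, whose repeated colors form a diagram of type $A$.

We do not prove Conjecture \ref{conj} in full, since Section \ref{sec-E} needs $E_n/P_n$ to be finite dimensional. Proposition \ref{prop-chain} and Lemma \ref{lem-repeated} have no such restriction. They reduce the conjecture to a single family, the $\varpi_n$-minuscule elements in type $E_n$ for $n\ge9$.
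\end{rema}

\end{document}
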